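\documentclass[a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\B}{\mathbb B}
\newcommand{\W}{\mathbb W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\D}{\mathbf D}
\newcommand{\tr}{\operatorname{tr}}

\title{Signature Tails of Semimartingales and Fractional Brownian Motion}
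\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the almost sure decay of the signature of every continuous semimartingale and of fractional Brownian motion with Hurst index $H\in(1/4,1)$. The normalized norms $((nH)!\,\|\X^n_{s,t}\|)^{1/(nH)}$ converge on every interval on which the increment of the path is nonzero. For semimartingales, where $H=1/2$, the limit is the integral of a deterministic function of the quadratic variation. For fractional Brownian motion in dimension $d\ge2$, it is a positive constant times $t-s$. This answers questions of Boedihardjo and Geng, who identified the upper limit for Brownian motion up to a constant between $(d-1)/2$ and $d^2$. We identify their constant as a Lyapunov exponent and prove that it is asymptotic to $d\log d/\pi$. For the Hilbert--Schmidt norm it equals $d/2-1/4+O(d^{-1/2})$. The proofs combine scaling and subadditivity with a lower bound for products in the tensor algebra.
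\end{abstract}

\section{Introduction}

The levels $\X^n_{s,t}$ of the signature of a path decay factorially. For a path of finite $p$-variation, \citet{L98} showed that they are bounded by $C^n/(n/p)!$. The exact rate of decay controls the error of truncated signature expansions, and it also carries geometric information. For a sufficiently regular path of finite length, \citet{HL10} proved that $(n!\|\X^n\|)^{1/n}$ converges to the length. We refer to \citet{CLN18} and \citet{M26} for later work on that formula. Pure rough paths, whose signatures are exponentials of Lie polynomials, were studied by \citet{BGS20} and \citet{LG26}.

Less is known for random paths. The reference result is due to \citet{BG19}. For a standard Brownian motion $W$ in dimension $d\geq2$, they proved that almost surely
\begin{equation}\label{eq:BG}
\limsup_{n\to\infty}\big((n/2)!\,\|\W^n_{s,t}\|\big)^{2/n}=\kappa_d\,(t-s),\qquad \frac{d-1}{2}\le\kappa_d\le d^2,
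\end{equation}
where $\kappa_d$ is deterministic and the tensor norms are the projective norms built on Euclidean space. Their proof uses a subadditivity property of the upper limit and the development of $W$ into hyperbolic space. They asked for the value and meaning of $\kappa_d$, and whether anything similar holds for other semimartingales or Gaussian processes. We address three questions:
\begin{enumerate}
\item Does the sequence in \eqref{eq:BG} converge?
\item What replaces \eqref{eq:BG} for a continuous semimartingale, and for fractional Brownian motion?
\item Where does $\kappa_d$ lie between $d$ and $d^2$?
\end{enumerate}

Our use of dilations has a parallel in the exponentially fading memory (EFM) signature of \citet{AJS25}. They couple Chen's identity with the semigroup of dilations, and show that the resulting stationary process is a classical signature seen through the transform of \citet{La62}. Dilating the signature and shifting logarithmic time are then the same operation. We use self-similarity to turn a question about high levels on a fixed interval into a question about long products in a Banach algebra. The exponential loss of memory in logarithmic time carries almost sure statements back to the fixed interval.

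Chen's identity bounds such products only from above. For the lower bound we show that two tensor series cannot cancel once a suitable short word is placed between them (Lemma~\ref{lem:word}), and that a very short piece of Gaussian path plays the role of that word (Proposition~\ref{prop:nocancel}). Inserting a short factor to prevent cancellation is a familiar device for matrix products; see \citet{AMS95}.

These tools give a Lyapunov exponent $\kappa$, with an approximation rate and a criterion for positivity (Theorem~\ref{thm:kappa}). We prove the tail formula, with a true limit, for fractional Brownian motion (Theorem~\ref{thm:fbm}) and for all continuous semimartingales (Theorem~\ref{thm:semi}). We then show that the constant in \eqref{eq:BG} satisfies
\[
\kappa_d\sim\frac{d\log d}{\pi},\qquad d\to\infty
\]
(Theorem~\ref{thm:const}). Thus neither bound in \eqref{eq:BG} has the right order, and the tail is not a universal multiple of the scalar quadratic variation $d\,(t-s)$. To leading order it measures the nuclear norm of the L\'evy area. We do not obtain a closed form for $\kappa_d$ in a fixed dimension.

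\paragraph{Outline.} Section~\ref{s:ex} contains two examples. Section~\ref{s:def} defines the growth exponent and relates growth to tails. Section~\ref{s:cancel} rules out cancellation. Sections~\ref{s:fbm} and~\ref{s:semi} treat fractional Brownian motion and semimartingales, and Section~\ref{s:const} computes the Brownian constant in high dimension. Two auxiliary proofs are in the appendices.

\section{Motivating examples}\label{s:ex}

\subsection{Three elementary signatures}
For a scalar Brownian motion, $\|\W^n_{0,t}\|=|W_t|^n/n!$. The sequence in \eqref{eq:BG} tends to zero although the quadratic variation is positive, so the rank of the noise must enter the answer.

For the pure area path with signature $\exp(tA)$, where $A$ is an antisymmetric $2$-tensor, level $2m$ has norm $t^m\|A\|^m/m!$ and the odd levels vanish. The upper limit is $t\|A\|$, but there is no limit. Convergence therefore needs some nondegeneracy, for which we use a nonzero increment.

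Finally, a path followed by its reversal has trivial signature. Hence no deterministic argument can add up the tails of consecutive pieces.

\subsection{Levels, dilations and logarithmic time}\label{s:efm}
Let $B$ be a fractional Brownian motion, and let $\D_u$ multiply level $n$ by $e^{-nHu}$. By self-similarity, $\mathbb Y_u=\D_u\B_{0,e^u}$ is stationary in $u$. It satisfies the discounted Chen identity
\begin{equation}\label{eq:disc}
\mathbb Y_{u+h}=(\D_h\mathbb Y_u)\otimes\D_{u+h}\B_{e^u,e^{u+h}} .
\end{equation}
For $H=1/2$ this is the EFM signature of a two-sided Brownian motion, with all rates equal to $1/2$.

The high levels of $\mathbb Y_0$ govern the size of $\D_{-u}\mathbb Y_0$ as $u\to\infty$. This has the same law as $\D_{-u}\mathbb Y_u=\B_{0,e^u}$, a product of about $e^u$ stationary factors. If that product grows like $\exp(\kappa e^u)$, we expect $\|\B^n_{0,1}\|\approx\kappa^{nH}/(nH)!$. The equality in law holds only for one $u$ at a time, so an almost sure statement requires more.

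\section{The growth exponent and its first properties}\label{s:def}

\paragraph{Notations.} The space $V=\R^d$ carries an arbitrary norm, unless stated otherwise. We write $x!=\Gamma(x+1)$ and often omit $\otimes$ in products of tensor series. Signatures of semimartingales are taken in the Stratonovich sense. Constants $C$ may change from line to line.

\subsection{Preliminaries on tensor norms and signatures}

\begin{definition}
A family of norms on the spaces $V^{\otimes n}$ is \emph{admissible} if:
\begin{enumerate}
\item[(i)] $\|x\otimes y\|\le\|x\|\|y\|$, and the same holds for the dual norms;
\item[(ii)] permutations of the factors are isometries;
\item[(iii)] $\|(L_1\otimes\dots\otimes L_n)x\|\le\|L_1\|\cdots\|L_n\|\,\|x\|$ for linear maps $L_i$ of $V$.
\end{enumerate}
\end{definition}

Condition (i) forces $\|x\otimes y\|=\|x\|\|y\|$. The projective and injective norms are admissible, and so is the Hilbert--Schmidt norm when $V$ is Euclidean. We fix an admissible family. For a tensor series $\bx=(\bx^n)_{n\ge0}$, set
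\[
\|\bx\|_1=\sum_n\|\bx^n\|,\qquad\|\bx\|_\infty=\sup_n\|\bx^n\| .
\]
The series with $\|\bx\|_1<\infty$ form a Banach algebra $\mathcal T$, and $\|\bx\by\|_\infty\le\|\bx\|_\infty\|\by\|_1$.

Let $\bx\in\mathcal T$ be a signature. Its inverse is obtained by reversing words and changing signs, so $\|\bx^{-1}\|_1=\|\bx\|_1$. Consequently, for $\ba\in\mathcal T\setminus\{0\}$,
\begin{equation}\label{eq:G}
G(\ba,\bx):=\log\frac{\|\ba\bx\|_\infty}{\|\ba\|_\infty}\quad\text{satisfies}\quad|G(\ba,\bx)|\le\log\|\bx\|_1 .
\end{equation}
As observed by \citet{CLN18}, the shuffle identity gives
\begin{equation}\label{eq:shuffle}
\|\bx^m\|\,\|\bx^k\|\le\binom{m+k}{k}\|\bx^{m+k}\| .
\end{equation}
In particular $\|\bx^n\|\ge\|\bx^1\|^n/n!$, and $\log\|\bx\|_1\geq\|\bx^1\|$.

\subsection{From growth to tails}
Fix $H\in(0,1)$ and a rough path $X$ with signature $\X$. Define
\[
F^\tau(s,t)=\log\|\D_{-\log\tau}\X_{s,t}\|_1=\log\sum_n\tau^{nH}\|\X^n_{s,t}\|,\qquad F=F^1 .
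\]
This quantity is nonnegative and nondecreasing in $\tau$. By Chen's identity it is subadditive:
\[
F^\tau(s,t)\le F^\tau(s,u)+F^\tau(u,t),\qquad s\le u\le t .
\]

\begin{definition}
Let $K$ be a continuous nondecreasing function, and $K_{s,t}=K_t-K_s$. We say that $X$ \emph{has $H$-tail $K$} if, for all $0\le s<t$,
\[
\limsup_{n\to\infty}\big((nH)!\,\|\X^n_{s,t}\|\big)^{1/(nH)}=K_{s,t},
\]
and the upper limit is a limit whenever $X_s\ne X_t$.
\end{definition}

\begin{proposition}\label{prop:tail}
Suppose that, for all rational $\theta>1$ and $0\le s_0<t_0$, we have along the sequence $\tau=\theta^k$
\begin{equation}\label{eq:crit}
\limsup\frac1\tau\sup_{s_0\le s\le t\le t_0}F^\tau(s,t)\le K_{s_0,t_0}\le\liminf\frac1\tau F^\tau(s_0,t_0).
\end{equation}
Then $X$ has $H$-tail $K$.
\end{proposition}
\begin{proof}
See Appendix~\ref{a:tail}.
\end{proof}

\subsection{The exponent of fractional Brownian motion}
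Let $\beta$ be a two-sided standard fractional Brownian motion in $\R^d$ with $H\in(1/4,1)$, and let $B=\sigma\beta$ for a $d\times d$ matrix $\sigma$. We use the following facts from \citet{CQ02} and \citet[Chapter 15]{FV10}. The signatures of piecewise linear interpolations of $B$ converge in probability, level by level, to a limit $\B$. For some $p\in(1/H,4)$, the homogeneous $1/p$-H\"older rough path norm $N$ of $B$ on $[0,1]$ has Gaussian tails.

The extension theorem of \citet{L98} gives $\|\B^n_{s,t}\|\le C(CN)^n/(n/p)!$ on $[0,1]$. Hence
\begin{equation}\label{eq:mom}
\sup_{0\le s\le t\le1}F(s,t)\le C(1+N^4),\qquad\|F(0,T)\|_{L^2}\le C(1+T),
\end{equation}
where the second bound follows from subadditivity. Self-similarity says that $(F^\tau(s,t))_{s,t}$ and $(F(\tau s,\tau t))_{s,t}$ have the same law. The function $T\mapsto\E F(0,T)$ is subadditive and locally bounded, so we may define the \emph{growth exponent}
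\begin{equation}\label{eq:kappa}
\kappa=\lim_{T\to\infty}\frac1T\E\log\|\B_{0,T}\|_1=\inf_{T>0}\frac1T\E\log\|\B_{0,T}\|_1 .
\end{equation}

\section{Absence of cancellation}\label{s:cancel}

\subsection{A separating word}
Let $e_1,e_2\in V$ be linearly independent. By the theorem of \citet{KS71}, there is a projection $P$ onto their span with $\|P\|\le\sqrt2$. Write $Px=e_1^*(x)e_1+e_2^*(x)e_2$ and put $C_0=\max_i\|e_i^*\|$. We identify a word $w\in\{1,2\}^\ell$ with $e_{w_1}\otimes\dots\otimes e_{w_\ell}$, and set $w^*=e^*_{w_1}\otimes\dots\otimes e^*_{w_\ell}$.

\begin{lemma}\label{lem:word}
Let $\ba,\bc\in\mathcal T$ satisfy $\|\ba\|_\infty=\|\bc\|_\infty=1$, and let $2^{\ell/2}\ge2\|\bc\|_1$. There are a word $w$ of length $\ell$ and a linear functional $\phi$ on $\mathcal T$ such that
\[
\phi(w)\ge\tfrac12,\qquad|\phi(\by)|\le C_0^\ell\,\|\ba\by\bc\|_\infty\quad\text{for all }\by\in\mathcal T .
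\]
\end{lemma}
\begin{proof}
Choose levels $n,m$ with $\|\ba^n\|=\|\bc^m\|=1$, and functionals $\alpha,\gamma$ of norm one with $\alpha(\ba^n)=\gamma(\bc^m)=1$. For each word $w$ of length $\ell$, define
\[
\phi_w(\by)=\big\langle\alpha\otimes w^*\otimes\gamma,\ (\ba\by\bc)^{n+\ell+m}\big\rangle .
\]
The required upper bound holds by condition (i). We now sum over all words:
\[
\sum_w\phi_w(w)=\sum_{j=-n}^{m}Q_j,\qquad Q_j=\sum_w\big\langle\alpha\otimes w^*\otimes\gamma,\ \ba^{n+j}\otimes w\otimes\bc^{m-j}\big\rangle .
\]
Clearly $Q_0=2^\ell$. We claim that the shifted terms are much smaller.

Suppose first that $j\ge\ell$. Then $w^*$ is paired with $\ell$ factors of $\ba^{n+j}$, while $w$ is passed to $\gamma$. Summing over $w$ applies $P$ to these $\ell$ factors and moves them to the end of $\ba^{n+j}$.

Suppose next that $0<j<\ell$. The overlap of $w^*$ and $w$ forces $w_{i+j}=w_i$ for $i\le\ell-j$. So $w$ is determined by its first $j$ letters, and its last $j$ letters are a fixed cyclic rearrangement of them. Summing over $w$ applies $P$ to the last $j$ factors of $\ba^{n+j}$ and permutes these factors.

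The case $j<0$ is symmetric, with $\bc^{m-j}$ in place of $\ba^{n+j}$. Thus, for $j\neq0$, $Q_j$ is obtained from $\ba^{n+j}\otimes\bc^{m-j}$ by applying $P$ to at most $\ell$ factors, permuting, and pairing with $\alpha\otimes\gamma$. Admissibility gives $|Q_j|\le2^{\ell/2}\|\bc^{m-j}\|$. Therefore
\[
\sum_w\phi_w(w)\ge2^\ell-2^{\ell/2}\|\bc\|_1\ge2^{\ell-1},
\]
and some $w$ has $\phi_w(w)\ge1/2$.
\end{proof}

\subsection{A short Gaussian path separates}
We use the inequality of \citet[Theorem 8]{CW01}: a nonzero polynomial $f$ of degree at most $\ell$ in a Gaussian vector satisfies $\P(|f|\le x\|f\|_{L^2})\le C\ell x^{1/\ell}$, with $C$ universal.

Suppose that $\partial_{h_1}\cdots\partial_{h_\ell}f\ge1/2$ for Cameron--Martin directions $h_i$ of norm at most $\nu$. The $\ell$-th derivative of $f$ is a constant tensor, whose Hilbert--Schmidt norm is $\sqrt{\ell!}$ times the norm of the top chaos component of $f$. So $\|f\|_{L^2}\ge1/(2\sqrt{\ell!}\,\nu^\ell)$, and
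\begin{equation}\label{eq:CW}
\P(|f|<\delta)\le C\ell^{3/2}\nu\,\delta^{1/\ell}.
\end{equation}

\begin{proposition}\label{prop:nocancel}
Assume that $\sigma$ has rank at least two. There is $C$ such that, for all $T\ge3$ and all nonzero $\mathcal T$-valued random variables $\ba$ that are measurable with respect to the increments of $\beta$ before time $0$,
\[
\E\,G(\ba,\B_{0,T})\ge\E F(0,T)-C\log^3T .
\]
\end{proposition}
\begin{proof}
Put $L=\log T$, and let $\ell$ be the least integer with $2^{\ell/2}\ge2T^3$, so that $\ell\asymp L$. Let $t=e^{-ML^2}$, where the constant $M$ is chosen below. Write $\B_{0,T}=\by\bc$ with $\by=\B_{0,t}$ and $\bc=\B_{t,T}$. Let $\mathcal G$ be generated by the increments of $\beta$ within $(-\infty,0]$ and within $[t,\infty)$. Both $\ba$ and $\bc$ are $\mathcal G$-measurable.

\paragraph{Step 1. Only polynomially many levels of $\bc$ matter.}
The variable $\log\sum_n2^n\|\bc^n\|$ has the law of $F(0,2^{1/H}(T-t))$. By \eqref{eq:mom}, it is at most $T^2\log2$ outside an event of probability $CT^{-2}$. In that case $\sum_{n>T^2}\|\bc^n\|\le1\le\|\bc\|_\infty$, so
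\begin{equation}\label{eq:levels}
\|\bc\|_1\le(T^2+2)\|\bc\|_\infty\le T^3\|\bc\|_\infty .
\end{equation}
We condition on $\mathcal G$ and assume \eqref{eq:levels}. Take for $e_1,e_2$ two linearly independent columns of $\sigma$. Lemma~\ref{lem:word}, applied after normalization, gives $w$ and $\phi$ with $\phi(w)\ge1/2$ and
\begin{equation}\label{eq:phi}
|\phi(\bx)|\le e^{CL}\frac{\|\ba\bx\bc\|_\infty}{\|\ba\|_\infty\|\bc\|_\infty}\le e^{C'L}\|\bx\|_1,\qquad\bx\in\mathcal T .
\end{equation}

\paragraph{Step 2. The first $\ell$ levels of $\by$.}
Divide $[0,t]$ into $\ell$ equal intervals. Let $h_i$ be a shift of $\beta$ that moves $B$ by $e_{w_i}$ during the $i$-th interval, following a fixed smooth profile, and is constant before and after it. By scaling, its Cameron--Martin norm is $\nu=C(\ell/t)^H$. These shifts leave the increments generating $\mathcal G$ unchanged. They are therefore Cameron--Martin directions, with the same norms, for the conditional Gaussian law.

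Let $f=\phi(\by^{\le\ell})$, where $\by^{\le\ell}$ is the truncation at level $\ell$. Define $f_k$ in the same way from piecewise linear interpolations of $B$, along partitions that refine the $\ell$ intervals and have mesh tending to zero. Then $f_k$ is a polynomial of degree at most $\ell$ in finitely many increments. Only level $\ell$ survives $\ell$ differentiations, and the shifts act on consecutive intervals. Hence
\[
\partial_{h_1}\cdots\partial_{h_\ell}f_k=\phi(w)\ge\tfrac12 .
\]
Apply \eqref{eq:CW}, and let $k\to\infty$ along a subsequence on which the truncated signatures converge almost surely. For a large constant $C_1$, independent of $M$, we obtain
\[
\P(|f|<\delta\mid\mathcal G)\le T^{-2},\qquad\delta:=t^{\ell H}e^{-C_1L^2}.
\]

\paragraph{Step 3. The remaining levels.}
By self-similarity, $\sum_{n>\ell}\|\by^n\|$ is stochastically dominated by $t^{(\ell+1)H}e^{F(0,1)}$. By \eqref{eq:mom}, $F(0,1)\le CL^2$ outside an event of probability $T^{-2}$. So \eqref{eq:phi} gives, outside an event of that probability,
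\[
|\phi(\by)-f|\le t^{(\ell+1)H}e^{C_2L^2},
\]
with $C_2$ independent of $M$. Choose $M$ so large that the right-hand side is at most $\delta/2$.

Outside an event $\Omega_0$ of probability $CT^{-2}$, we now have $|\phi(\by)|\ge\delta/2\ge e^{-CL^3}$. By \eqref{eq:phi} and \eqref{eq:levels},
\[
G(\ba,\B_{0,T})\ge F(t,T)-CL^3\ge F(0,T)-F(0,t)-CL^3 .
\]
On $\Omega_0$ we use $G\ge-F(0,T)$. The Cauchy--Schwarz inequality and \eqref{eq:mom} give $\E[F(0,T);\Omega_0]\le C$, which completes the proof.
\end{proof}

\begin{theorem}\label{thm:kappa}
If $\sigma$ has rank at most one, then $\kappa=0$. If it has rank at least two, then $\kappa>0$ and
\[
\kappa T\le\E\log\|\B_{0,T}\|_1\le\kappa T+C\log^3T,\qquad T\ge3 .
\]
\end{theorem}
\begin{proof}
In rank at most one, $F(0,T)=\|B_T\|$, whose mean is $O(T^H)$. In higher rank, apply Proposition~\ref{prop:nocancel} to each term of
\[
F(0,kT)\ge\log\|\B_{0,kT}\|_\infty=\sum_{j<k}G(\B_{0,jT},\B_{jT,(j+1)T}).
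\]
Taking expectations, dividing by $k$ and letting $k\to\infty$ gives the upper bound. The lower bound is \eqref{eq:kappa}. Finally, $\E F(0,T)\ge\E\|B_T\|=cT^H$ with $c>0$, which is incompatible with the upper bound if $\kappa=0$.
\end{proof}

\section{The tail of fractional Brownian motion}\label{s:fbm}

\begin{theorem}\label{thm:fbm}
Let $H\in(1/4,1)$. Almost surely, $B$ has $H$-tail $K_t=\kappa t$. In particular, outside a single null set,
\[
\lim_{n\to\infty}\big((nH)!\,\|\B^n_{s,t}\|\big)^{1/(nH)}=\kappa\,(t-s)
\]
for all $0\le s<t$ with $B_s\ne B_t$. The constant is finite, and it is positive when $\sigma$ has rank at least two.
\end{theorem}

The proof uses the fact that the factors in \eqref{eq:disc} decorrelate exponentially in $u$. This follows from the next lemma, a form of the local independence studied by \citet{NS09}.

\begin{lemma}\label{lem:corr}
Let $I,J$ be intervals at distance $D\ge\frac12\max(|I|,|J|)$. Let $f$ and $g$ be square integrable functions of the increments of $\beta$ within $I$ and within $J$, respectively. Then
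\[
|\operatorname{Cov}(f,g)|\le C\big(|I||J|/D^2\big)^{1-H}\|f\|_{L^2}\|g\|_{L^2}.
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{a:corr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fbm}]
We check \eqref{eq:crit} for fixed $\theta,s_0,t_0$.

\paragraph{Step 1. The upper bound.}
Fix an integer $T$. Cover $[s_0,t_0]$ by consecutive intervals $I_0,\dots,I_{k-1}$ of length $T/\tau$, starting at $s_0$, where $k=\lceil(t_0-s_0)\tau/T\rceil$. Let $F_j$ be the value of $F^\tau$ on $I_j$, and let $M_j$ be its supremum over the subintervals of $I_j$. Subadditivity gives
\begin{equation}\label{eq:blocks}
\sup_{s_0\le s\le t\le t_0}F^\tau(s,t)\le\sum_{j<k}F_j+2\max_{j<k}M_j .
\end{equation}
Each $F_j$ has the law of $F(0,T)$, and the $M_j$ are bounded in $L^2$ uniformly in $\tau$. Lemma~\ref{lem:corr} gives $|\operatorname{Cov}(F_i,F_j)|\le C(1+|i-j|)^{2H-2}$. Thus $\sum_jF_j$ has variance $O(\tau^{2-c})$ for some $c>0$.

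By Chebyshev's inequality and the Borel--Cantelli lemma, the right-hand side of \eqref{eq:blocks}, divided by $\tau$, converges almost surely to $(t_0-s_0)\E F(0,T)/T$ along powers of $\theta$. Now let $T\to\infty$.

\paragraph{Step 2. The lower bound.}
The increments of $\beta$ are stationary and ergodic. The subadditive ergodic theorem of \citet{K68}, with \eqref{eq:mom} for noninteger times, gives
\begin{equation}\label{eq:king}
F(0,T)/T\to\kappa\quad\text{almost surely.}
\end{equation}
Fix $\varepsilon>0$, and set $T_k=(t_0-s_0)\theta^k$ and $p_k=\P(F(0,T_k)\le(\kappa-\varepsilon)T_k)$. We claim that $\sum_kp_k<\infty$. By splitting the indices into residue classes, we may assume that $\theta\ge4$.

The event $E_k=\{F(T_k,2T_k)\le(\kappa-\varepsilon)T_k\}$ has probability $p_k$. On $E_k$ we have
\[
F(0,2T_k)\le F(0,T_k)+(\kappa-\varepsilon)T_k .
\]
By \eqref{eq:king}, almost surely only finitely many $E_k$ occur.

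On the other hand, $E_k$ depends only on the last factor of \eqref{eq:disc}, with $u=\log T_k$ and $h=\log2$. By Lemma~\ref{lem:corr},
\[
|\operatorname{Cov}(1_{E_j},1_{E_k})|\le C\theta^{-(1-H)|j-k|}\sqrt{p_jp_k}.
\]
Hence the variance of $\sum_{k\le n}1_{E_k}$ is at most $C\sum_{k\le n}p_k$. If $\sum p_k$ diverged, Chebyshev's inequality would show that infinitely many $E_k$ occur almost surely. This proves the claim.

Since $F^{\theta^k}(s_0,t_0)$ has the law of $F(0,T_k)$, the Borel--Cantelli lemma gives the second inequality in \eqref{eq:crit}. Proposition~\ref{prop:tail} and Theorem~\ref{thm:kappa} complete the proof.
\end{proof}

\section{The tail of a continuous semimartingale}\label{s:semi}

From now on $H=1/2$. For a positive semidefinite matrix $\Sigma$, let $\kappa(\Sigma)$ be the exponent \eqref{eq:kappa} of Brownian motion with covariance $\Sigma$. Brownian scaling gives $\kappa(c\Sigma)=c\kappa(\Sigma)$. By Theorem~\ref{thm:kappa}, $\kappa(\Sigma)>0$ exactly when $\Sigma$ has rank at least two.

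\begin{theorem}\label{thm:semi}
Let $Z$ be a continuous semimartingale in $\R^d$, with matrix quadratic variation $\langle Z\rangle$. Almost surely, $Z$ has $\frac12$-tail
\[
K_t=\int_0^t\kappa\Big(\frac{d\langle Z\rangle_u}{d\tr\langle Z\rangle_u}\Big)\,d\tr\langle Z\rangle_u .
\]
\end{theorem}

We first show that the coefficients can be frozen on short intervals. Matrices are measured in the Frobenius norm.

\begin{lemma}\label{lem:freeze}
Let $dZ=b\,dt+\sigma\,dW$ on $[0,T]$, and let $\widetilde Z=\tilde\sigma W$ with $\tilde\sigma$ measurable with respect to $\F_0$. Assume that $|b|,|\sigma|,|\tilde\sigma|\le1$, and set
\[
\eta=\E\Big[\int_0^T(|b|^2+|\sigma-\tilde\sigma|^2)\,dt\ \Big|\ \F_0\Big].
\]
Then $\E[\sup_{s\le t\le T}\|\Z_{s,t}\|_1^2\mid\F_0]\le C_T$. Moreover, for every nonzero $\F_0$-measurable $\ba$,
\[
\E\Big[\big|G(\ba,\Z_{0,T})-G(\ba,\widetilde\Z_{0,T})\big|+\Big|\log\frac{\|\Z_{0,T}\|_1}{\|\widetilde\Z_{0,T}\|_1}\Big|\ \Big|\ \F_0\Big]\le C_T\,\eta^{1/4}.
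\]
\end{lemma}
\begin{proof}
Choose $r$ so large that the Hilbert norm $|\bx|^2=\sum_nr^{2n}|\bx^n|^2_{\rm HS}$ dominates a multiple of $\|\bx\|_1$. Right multiplication $S(x)$ by a vector $x$ has operator norm $r|x|$ on this Hilbert space. With $\sigma_i$ the columns of $\sigma$, the process $v_t=\Z_{0,t}$ solves
\[
dv=\sum_iS(\sigma_i)v\,dW^i+\Big(S(b)+\frac12\sum_iS(\sigma_i)^2\Big)v\,dt,
\]
and likewise for $\tilde v_t=\widetilde\Z_{0,t}$. All expectations below are conditional on $\F_0$. The Burkholder--Davis--Gundy and Gronwall inequalities bound every moment of $\sup_t|v_t|$ and $\sup_t|\tilde v_t|$. Since $\Z_{s,t}=v_s^{-1}v_t$, this proves the first claim. They also give
\[
\E|v_T-\tilde v_T|^2\le C_T\,\E\Big[\sup_t|\tilde v_t|^2\int_0^T(|b|^2+|\sigma-\tilde\sigma|^2)\,dt\Big]\le C_T\,\eta^{1/2}.
\]
For signatures $\bx,\by$, we have $\|\ba\|_\infty\le\|\ba\by\|_\infty\|\by\|_1$. Therefore
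\[
|G(\ba,\bx)-G(\ba,\by)|\le\|\bx-\by\|_1\max(\|\bx\|_1,\|\by\|_1).
\]
Also $|\log\|\bx\|_1-\log\|\by\|_1|\le\|\bx-\by\|_1$. The second claim follows by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
The statement is invariant under continuous, strictly increasing time changes. We use as a clock the sum of $t$, $\tr\langle Z\rangle_t$ and the variation of the drift. After enlarging the probability space, we may then assume that $dZ=b\,dt+\sigma\,dW$ with $|b|,|\sigma|\le1$. In this form $K_t=\int_0^t\kappa(\sigma_u\sigma_u^\top)\,du$.

For a constant matrix $\sigma$ with $|\sigma|\le1$, an integer $T\ge3$ and $B=\sigma W$, put
\[
\overline g_T(\sigma)=\frac1T\E\log\|\B_{0,T}\|_1,\qquad\underline g_T(\sigma)=\frac1T\inf_{\ba\ne0}\E\,G(\ba,\B_{0,T}).
\]
Both functions are continuous by Lemma~\ref{lem:freeze}. They satisfy $|\underline g_T|\le\overline g_T\le C$ uniformly in $T$. Both converge pointwise to $\kappa(\sigma\sigma^\top)$ as $T\to\infty$. In rank at least two this is Proposition~\ref{prop:nocancel}, and otherwise $\overline g_T\to0$. In particular $\kappa$ is a Borel function.

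Fix $T,\theta,s_0,t_0$, and let $\tau$ run through the powers of $\theta$. Use the intervals $I_j$ and the variables $F_j,M_j$ of \eqref{eq:blocks}. Let $\bx_j$ be the signature of $\sqrt\tau Z$ on $I_j$, and set $\xi_j=G(\bx_0\cdots\bx_{j-1},\bx_j)$. Telescoping gives
\begin{equation}\label{eq:lower}
F^\tau(s_0,t_0)\ge\sum_{j<k}\xi_j-\max_{j<k}M_j .
\end{equation}
Let $\E_j$ denote conditional expectation at the left endpoint of $I_j$. Let $\tilde\sigma_j$ be the average of $\sigma$ over $I_{j-1}$, with $\tilde\sigma_0=0$. After Brownian rescaling of $I_j$ to $[0,T]$, Lemma~\ref{lem:freeze} gives
\begin{equation}\label{eq:cond}
\E_jF_j\le T\overline g_T(\tilde\sigma_j)+C_T\eta_j^{1/4},\qquad\E_j\xi_j\ge T\underline g_T(\tilde\sigma_j)-C_T\eta_j^{1/4},
\end{equation}
where
\[
\eta_j=\E_j\zeta_j,\qquad\zeta_j=\int_{I_j}\big(|b_u|^2+\tau|\sigma_u-\tilde\sigma_j|^2\big)\,du .
\]
The variables $F_j,\xi_j,M_j,\zeta_j$ are bounded in $L^2$. The sums of $F_j-\E_jF_j$, of $\xi_j-\E_j\xi_j$ and of $\zeta_j-\eta_j$ therefore have variance $O(\tau)$. These sums, and $\max_jM_j$, are $o(\tau)$ almost surely along our geometric sequence.

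For each sample path, the step function equal to $\tilde\sigma_j$ on $I_j$ converges to $\sigma$ in $L^2(du)$. Hence $\sum_j\zeta_j=o(\tau)$, and then $\sum_j\eta_j^{1/4}=o(\tau)$ by Jensen's inequality. For the same reason,
\[
\frac T\tau\sum_jg(\tilde\sigma_j)\longrightarrow\int_{s_0}^{t_0}g(\sigma_u)\,du\qquad\text{for every continuous }g.
\]
Combining \eqref{eq:blocks}, \eqref{eq:lower} and \eqref{eq:cond}, we obtain the two outer bounds in \eqref{eq:crit}, with $\int\overline g_T(\sigma_u)du$ and $\int\underline g_T(\sigma_u)du$ in place of $K_{s_0,t_0}$. Let $T\to\infty$ by dominated convergence, and apply Proposition~\ref{prop:tail}.
\end{proof}

\begin{corollary}
Let $\W^\lambda_t$ be the EFM signature of a two-sided standard Brownian motion, with rates $\lambda^1,\dots,\lambda^d>0$. For each $t$, almost surely,
\[
\lim_{n\to\infty}\big((n/2)!\,\|\W^{\lambda,n}_t\|\big)^{2/n}=\int_0^\infty\kappa\big(\operatorname{diag}(e^{-2\lambda^1u},\dots,e^{-2\lambda^du})\big)\,du .
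\]
\end{corollary}
\begin{proof}
As shown by \citet{AJS25}, $\W^\lambda_t$ is the signature over $r\in[0,1]$ of the continuous martingale with components $\int_{-\infty}^{t+\log r}e^{-\lambda^i(t-s)}dW^i_s$. Its total increment is almost surely nonzero, so Theorem~\ref{thm:semi} applies.
\end{proof}

\section{The Brownian constant in high dimension}\label{s:const}

In this section $V$ is Euclidean, $W$ is a standard Brownian motion, and all constants are independent of $d$.

\begin{theorem}\label{thm:const}
As $d\to\infty$, the exponents $\kappa(I_d)$ for the projective and the Hilbert--Schmidt norms satisfy, respectively,
\[
\kappa_d=\frac{d\log d}{\pi}\Big(1+O\big((\log d)^{-1/4}\big)\Big),\qquad\kappa_d^{\rm HS}=\frac d2-\frac14+O(d^{-1/2}).
\]
\end{theorem}

\subsection{The projective norm}
On $V\otimes V$, the projective norm is the nuclear norm. We take $d$ large.

\paragraph{Step 1. The second level.}
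Write $x\wedge y=x\otimes y-y\otimes x$, and let
\[
\xi_k=\sqrt2\int_0^1\cos(2\pi kt)\,dW_t,\qquad\eta_k=\sqrt2\int_0^1\sin(2\pi kt)\,dW_t .
\]
These are independent standard Gaussian vectors. The identity $\frac12\operatorname{sgn}x=x+\sum_{k\ge1}\sin(2\pi kx)/(\pi k)$ on $(-1,1)$ gives L\'evy's expansion
\[
\W^2_{0,1}=\tfrac12W_1\otimes W_1+W_1\wedge\int_0^1t\,dW_t+\sum_{k\ge1}\frac{\xi_k\wedge\eta_k}{2\pi k}.
\]
Let $q=\lceil d/\log^2d\rceil$, and let $A$ be the part of the series with $k\le q$.

The nuclear norm of the $k$-th term is at most $d/(\pi k)$ in $L^2$. The terms with $k>d$ have total Hilbert--Schmidt norm at most $\sqrt d$ in $L^2$, hence nuclear norm at most $d$. It follows that
\begin{equation}\label{eq:A}
\big(\E\|A\|^2\big)^{1/2}\le\frac d\pi(1+\log d),\qquad\big(\E\|\W^2_{0,1}-A\|^2\big)^{1/2}\le Cd\log\log d .
\end{equation}
We can also write $A=\Gamma\Xi\Gamma^\top$, where $\Gamma$ is a $d\times2q$ standard Gaussian matrix and $\Xi$ has nuclear norm $\sum_{k\le q}1/(\pi k)$. The least singular value of $\Gamma$ has mean at least $\sqrt d-\sqrt{2q}$ \citep[Theorem II.13]{DS01}. Hence
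\begin{equation}\label{eq:Alow}
\E\|A\|\ge(\sqrt d-\sqrt{2q})^2\,\frac{\log q}{\pi}\ge\frac{d\log d}\pi-Cd\log\log d .
\end{equation}

\paragraph{Step 2. The higher levels.}
Let $\mu_n=(\E\|\W^n_{0,1}\|^2)^{1/2}$. Apply \eqref{eq:disc} with $h=\log2$. Its two factors are independent, and each has the law of $\W_{0,1/2}$. By stationarity, $\mu_n\le2^{-n/2}\sum_{j=0}^n\mu_j\mu_{n-j}$, that is,
\[
(2^{n/2}-2)\,\mu_n\le\sum_{j=1}^{n-1}\mu_j\mu_{n-j}.
\]
Since $n-1\le3(2^{n/2}-2)$ for $n\ge3$, induction gives $\mu_n\le3^{n-1}M^n$ for $n\geq1$. Here $M=\max(\mu_1,\sqrt{\mu_2})\le C\sqrt{d\log d}$.

Put $\varepsilon=(\log d)^{-1/2}$ and $h=\varepsilon/(d\log d)$. The series $\bx=(h^{n/2}\W^n_{0,1})_n$ has the law of $\W_{0,h}$. Its first level has $L^2$ norm $\sqrt{hd}=\varepsilon^{3/2}$. Together with \eqref{eq:A} and \eqref{eq:Alow}, this gives
\begin{equation}\label{eq:onestep}
\bx=1+hA+\mathbf r,\qquad\big(\E\|\mathbf r\|_1^2\big)^{1/2}\le C\varepsilon^{3/2},\qquad h\,\E\|A\|=\frac\varepsilon\pi+O(\varepsilon^{3/2}).
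\end{equation}
So $R=\|\bx\|_1-1$ satisfies $\E R=\varepsilon/\pi+O(\varepsilon^{3/2})$ and $\E R^2\le C\varepsilon^2$. By \eqref{eq:kappa},
\[
h\kappa_d\le\E\log(1+R)\le\varepsilon/\pi+C\varepsilon^{3/2}.
\]

\paragraph{Step 3. The area adds its full norm.}
Let $P$ be the orthogonal projection onto the range of $\Gamma$, which is a uniformly distributed subspace of dimension $2q$. On $V^{\otimes n}$ with $n\ge2$, let $\Pi$ apply $P$ to each of the last two factors, and let $\Pi'$ apply $1-P$ to each of them. We have
\[
|Px||Py|+|(1-P)x||(1-P)y|\le|x||y| .
\]
By the definition of the projective norm, $\|\Pi z\|+\|\Pi'z\|\le\|z\|$ for every tensor $z$.

Fix $\ba\in\mathcal T$ and take $z=\ba^n+h\,\ba^{n-2}\otimes A$. Since $\Pi$ fixes the second term and $\Pi'$ annihilates it,
\[
\|z\|\ge\|\ba^n\|+h\|\ba^{n-2}\|\|A\|-\|\Pi\ba^n\|-\|\ba^n-\Pi'\ba^n\| .
\]
Decompose $\ba^n$ into elementary tensors and use $\E|Px|\le\sqrt{2q/d}\,|x|$. The two subtracted terms then have total mean at most $3\sqrt{2q/d}\,\|\ba^n\|\le C\varepsilon^2\|\ba^n\|$. Multiplication by $1+hA$ leaves levels $0$ and $1$ unchanged. Summing over $n$ and using \eqref{eq:onestep}, we find that $U=\|\ba\bx\|_1/\|\ba\|_1-1$ satisfies
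\[
\E U\ge\varepsilon/\pi-C\varepsilon^{3/2},\qquad\text{uniformly in }\ba\ne0 .
\]
Moreover $(1+R)^{-1}\le1+U\le1+R$, so
\[
\log(1+U)\ge U-\frac{U^2}{1+U}\ge U-R^2 .
\]
Apply this to successive independent increments of length $h$, with $\ba=\W_{0,jh}$. We get $\E F(0,kh)\ge k(\varepsilon/\pi-C\varepsilon^{3/2})$. Thus $h\kappa_d=\varepsilon/\pi+O(\varepsilon^{3/2})$, which is the first formula of Theorem~\ref{thm:const}. \qed

\subsection{The Hilbert--Schmidt norm}
Let $|\bx|^2=\sum_n\|\bx^n\|^2$ and $v_t=\W_{0,t}$. For every $r>1$,
\[
|\bx|\le\|\bx\|_1\le C_r\,|(r^n\bx^n)_n| .
\]
Brownian scaling and $r\downarrow1$ then give $\kappa_d^{\rm HS}=\lim_TT^{-1}\E\log|v_T|$.

Let $S_i$ be right multiplication by the $i$-th basis vector, so that $S_i^*S_j=\delta_{ij}$. Put $\Delta=\sum_iS_i^2$, which satisfies $\Delta^*\Delta=d$. Then $dv=\sum_iS_iv\,dW^i+\frac12\Delta v\,dt$. For a bounded operator $Q$, define
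\[
\omega(Q)=\frac{\langle v,Qv\rangle}{|v|^2},\qquad m_i=\omega(S_i),\qquad\chi=\omega(\Delta).
\]
We have $|m|\le1$ and $|\chi|\le\sqrt d$. It\^o's formula gives
\begin{align}
d\log|v|&=m\cdot dW+\big(\tfrac d2+\tfrac12\chi-|m|^2\big)dt,\label{eq:logv}\\
d\omega(Q)&=n(Q)\cdot dW+\big(\omega(\mathcal LQ)-(d+\chi)\,\omega(Q)-2m\cdot n(Q)\big)dt,\notag
\end{align}
where
\[
\mathcal LQ=\sum_jS_j^*QS_j+\tfrac12(\Delta^*Q+Q\Delta),\qquad n_j(Q)=\omega(S_j^*Q+QS_j)-2m_j\,\omega(Q).
\]
Bessel's inequality gives $|n(Q)|\le4\|Q\|$. The relations $S_i^*S_j=\delta_{ij}$ give
\[
\mathcal LS_i=S_i+\tfrac12(S_i^*+S_i\Delta),\qquad\mathcal L\Delta=\Delta+\tfrac12(d+\Delta^2),\qquad\|\mathcal L(\Delta^2)\|\le d+d^{3/2}.
\]
Furthermore, the vector $(\omega(\mathcal LS_i))_i$ has norm $O(\sqrt d)$, and the matrix $(n_j(S_i)-\delta_{ij})_{i,j}$ has Frobenius norm at most $3$. We obtain the following drifts:
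\[
\begin{array}{c|l}
\text{process}&\text{drift}\\\hline
|m|^2&d-2d|m|^2+O(\sqrt d)\\
\omega(\Delta^2)&-d\,\omega(\Delta^2)+O(d^{3/2})\\
\chi^2&-2d\chi^2+O(d^{3/2})\\
\chi&\frac d2-d\chi+\frac12\omega(\Delta^2)-\chi^2+O(\sqrt d)
\end{array}
\]
All four processes are bounded, so the time averages of their expected drifts tend to zero as $T\to\infty$. By the first row, the long-run mean of $|m|^2$ is $\frac12+O(d^{-1/2})$. By the next two rows, those of $\omega(\Delta^2)$ and $\chi^2$ are $O(\sqrt d)$. By the last row, that of $\chi$ is $\frac12+O(d^{-1/2})$. Substituting into \eqref{eq:logv} gives $\kappa_d^{\rm HS}=\frac d2+\frac14-\frac12+O(d^{-1/2})$. \qed

\appendix

\section{Proof of Proposition~\ref{prop:tail}}\label{a:tail}
Since $F^\tau$ is monotone in $\tau$, letting $\theta\downarrow1$ shows that \eqref{eq:crit} holds as $\tau\to\infty$ through all real values. Enclosing $[s,t]$ in rational intervals gives $\limsup F^\tau(s,t)/\tau\le K_{s,t}$ for all $s\le t$. The inequality
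\[
F^\tau(s,t)\ge F^\tau(s_0,t_0)-F^\tau(s_0,s)-F^\tau(t,t_0)
\]
gives the matching lower bound. So, with $x_n=\|\X^n_{s,t}\|$ and $L=K_{s,t}$,
\begin{equation}\label{eq:gen}
\frac1\tau\log\sum_n\tau^{nH}x_n\longrightarrow L .
\end{equation}
For $L'>L$, the choice $\tau=nH/L'$ gives $x_n\le(eL'/(nH))^{nH}$ for large $n$. By Stirling's formula, the upper limit in question is at most $L$. This settles the case $L=0$.

Let $L>0$. Define $y_n\in[-\infty,\infty)$ by $x_n=e^{y_n}(eL/(nH))^{nH}$, with $y_0=0$. We know that $\limsup y_n/n\le0$. Moreover,
\[
\tau^{mH}x_m=\exp\Big(y_m+L\tau\,\psi\Big(\frac{mH}{L\tau}\Big)\Big),\qquad\psi(z)=z(1-\log z).
\]
Fix $\varepsilon\in(0,1/2)$ and take $\tau=(1-\varepsilon/2)nH/L$. For $m\notin[(1-\varepsilon)n,n]$, the argument $z$ stays away from $1$, so $\psi(z)\le1-c(1+z)$ for some $c=c(\varepsilon)>0$. These terms contribute at most $e^{(L-c')\tau}$ to the series when $n$ is large, with $c'>0$. By \eqref{eq:gen}, for every $n\ge n_0(\varepsilon)$ there is therefore
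\[
m\in[(1-\varepsilon)n,n]\quad\text{with}\quad y_m\ge-\varepsilon n .
\]
As $\varepsilon$ is arbitrary, the upper limit equals $L$.

If $x_1>0$, then all $y_k$ are finite by \eqref{eq:shuffle}. With $m$ as above and $k=n-m\le\varepsilon n$, \eqref{eq:shuffle} and $n^n\ge m^mk^k$ give
\[
y_n\ge y_m+y_k-\log\binom nk\ge y_k-(\varepsilon+\mathsf h(\varepsilon))\,n,
\]
where $\mathsf h$ is the binary entropy function. Iterating yields
\[
y_n\ge\min_{k<n_0}y_k-2(\varepsilon+\mathsf h(\varepsilon))\,n .
\]
Hence $y_n/n\to0$, which proves convergence. \qed

\section{Proof of Lemma~\ref{lem:corr}}\label{a:corr}
The maximal correlation between the $\sigma$-fields generated by two Gaussian subspaces equals the maximal correlation between their elements \citep[Theorem 10.11]{J97}. The components of $\beta$ are independent. It therefore suffices to consider $f=\int\varphi\,d\beta^1$ and $g=\int\psi\,d\beta^1$, for step functions $\varphi,\psi$ supported in $I,J$.

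We claim that every $C^1$ function $k$ on $I$ satisfies
\begin{equation}\label{eq:dual}
\Big|\int_I\varphi k\Big|\le C|I|^{1-H}\|f\|_{L^2}\Big(\sup_I|k|+|I|\sup_I|k'|\Big).
\end{equation}
By scaling, take $I=[0,1]$. Extend $k$ to a Lipschitz function supported in $[-1,2]$, with comparable norms. Since $-1<2H-1<2$,
\[
\int|\hat k(x)|^2|x|^{2H-1}dx\le C\big(\sup_I|k|+\sup_I|k'|\big)^2 .
\]
Also $\|f\|_{L^2}^2=c_H\int|\hat\varphi(x)|^2|x|^{1-2H}dx$. Plancherel's identity and the Cauchy--Schwarz inequality give \eqref{eq:dual}.

As $I$ and $J$ are disjoint,
\[
\operatorname{Cov}(f,g)=H(2H-1)\iint\varphi(s)\psi(t)\,|t-s|^{2H-2}\,ds\,dt .
\]
On $I\times J$, the derivatives of the kernel of order $j\le2$ are bounded by $CD^{2H-2-j}$. Applying \eqref{eq:dual} in each variable, and using $|I|,|J|\le2D$, proves the lemma. \qed

\end{document}
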